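\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Extreme values of $\arg L(1,\chi)$ for all and for almost all prime moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The values $L(1,\chi)$, for characters $\chi$ modulo a large prime $q$, are modelled by the random Euler product $L(1,X)=\prod_p(1-X(p)/p)^{-1}$, where the $X(p)$ are independent and uniform on the unit circle. A basic question is how far into the tails this model remains accurate. We study it for the argument, defined by continuous variation along the real axis from $+\infty$. Put
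\[
\Psi_q(\tau)=\frac1{q-1}\#\{\chi\ne\chi_0:\arg L(1,\chi)>\tau\},\qquad
\Psi(\tau)=\operatorname{Prob}(\arg L(1,X)>\tau).
\]
We write $\log_j$ for the $j$-fold iterated logarithm. With $I_0$ the modified Bessel function, let $h(t)=\log I_0(t)$ for $t<1$ and $h(t)=\log I_0(t)-t$ for $t\ge1$. Set
\[
C_1=\int_0^\infty \frac{h(t)}{t^2}dt,\quad
C_2=\lim_{x\to\infty}\Big(\sum_{p\le x}\arctan\frac1{\sqrt{p^2-1}}-\log_2x\Big),\quad
C_3=\int_0^\infty \frac{h(t)\log t}{t^2}dt.
\]
Throughout we use the variable
\[
\xi=e^{\tau-C_2}.
\]

Building on work of Elliott and of Monach, Lamzouri \cite[Theorem 1]{La} proved that
\begin{equation}\label{old}
\Psi_q(\tau)=\exp\Big(-\frac{e^{\xi-C_1-1}}{\xi}\big(1+O(\xi^{-1/2})\big)\Big)
\end{equation}
for $1\ll\tau\le\log_3q+C_2-o(1)$. In terms of $\xi$, his proof covers $\xi\le\log_2q-(1+o(1))\log_3q$. Since $(q-1)\Psi_q(\tau)$ is an integer, \eqref{old} cannot hold beyond
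\begin{equation}\label{end}
\xi=\log_2q+\log_3q+C_1+1+o(1),
\end{equation}
where it predicts a single character. Lamzouri also conjectured that $\max_\chi\arg L(1,\chi)=\log_3q+C_2+o(1)$.

More is known about the proportion of characters with $|L(1,\chi)|>e^\gamma\xi$. Granville and Soundararajan \cite[\S7]{GS} estimated its logarithm for $\xi\le\log_2q-20$. They sketched an extension to $\xi\le\log_2Q+\log_3Q-100$ on average over $Q\le q\le2Q$, with an error in the exponent which at that point is a constant multiple of the main term. Dong, Wang and Zhang \cite[Theorem 1.2]{DWZ} compare this proportion with the model, with relative error $O(e^\xi\log_2q/(\xi\log q))$ for $\xi\le\log_2q-O(1)$. For quadratic characters of conductor at most $x$, Dong and Wang \cite{DW} obtain such a comparison up to $\log_2x+\log_4x-12$, and up to $\log_2x+\log_3x-12$ under GRH. Resonance methods give lower bounds for the number of characters at $\xi=\log_2q+\log_3q-O(1)$, with explicit constants. See \cite{AMMP} for large values, and \cite[Theorem 1.15]{DYZZ} for small values and almost all $q$.

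Our main result is an unconditional asymptotic formula for $\Psi_q(\tau)$ itself, rather than for its logarithm. It controls both the number and the size of the moduli for which the formula can fail.

\begin{theorem}\label{main}
There is a constant $A$ with the following property. For every $Y\ge3$ there is a set $\mathcal E(Y)$ of at most $\exp(Y/\log Y)$ primes, all smaller than $e^Y$, such that
\[
\Psi_q(\tau)=\Psi(\tau)\Big(1+O\Big(\frac{e^\xi}{Y}\Big)\Big)
\]
uniformly for primes $q\notin\mathcal E(Y)$ and real $\tau$ with $\xi\le\log Y-A$.
\end{theorem}

We take $A$ so large that the error term is at most $1/2$ in absolute value. The choices $Y=\log q$ and $Y=\epsilon\log Q\log_2Q$ give the following corollaries.

\begin{corollary}\label{all}
For every large prime $q$, uniformly for $\xi\le\log_2q-A$, we have
\[
\Psi_q(\tau)=\Psi(\tau)\Big(1+O\Big(\frac{e^\xi}{\log q}\Big)\Big).
\]
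\end{corollary}

\begin{corollary}\label{most}
Let $0<\epsilon<1$. For all but $O_\epsilon(Q^\epsilon)$ primes $q\le Q$, uniformly for $\xi\le\log_2q+\log_3q-A-\log(1/\epsilon)$, we have
\[
\Psi_q(\tau)=\Psi(\tau)\Big(1+O\Big(\frac{e^\xi}{\epsilon\log q\log_2q}\Big)\Big).
\]
\end{corollary}

Thus for almost all primes the model is accurate up to a bounded distance from the endpoint \eqref{end}. We also sharpen the exponent in \eqref{old}. Expansions of this kind for $|L(1,X)|$ and its quadratic analogue are in \cite{DWZ,Wu}.

\begin{theorem}\label{model}
For large $\tau$ we have
\[
\Psi(\tau)=\exp\Big(-\frac{e^{\xi-C_1-1}}{\xi}\Big(1+\frac{1-C_1^2-2C_3}{2\xi}+O\Big(\frac1{\xi^2}\Big)\Big)\Big).
\]
The same formula holds for $\Psi_q(\tau)$ in the ranges of Theorem \ref{main} and its corollaries.
\end{theorem}

For example, fix $\delta\ge A+C_1+2$. For all but $O(\sqrt Q)$ primes $q\le Q$,
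\begin{equation}\label{count}
\#\{\chi:\arg L(1,\chi)>C_2+\log(\log_2q+\log_3q+C_1+1-\delta)\}=q^{1-e^{-\delta}+o(1)}.
\end{equation}

\begin{remark}
The bound for $|\mathcal E(Y)|$ is optimal up to the constant in the exponent. For large $\tau$, let $N(\tau)$ be the number of primes with $|\Psi_q(\tau)/\Psi(\tau)-1|>1/2$. Every prime $q<1/(2\Psi(\tau))$ is counted, by integrality. Theorem \ref{main} with $Y=e^{\xi+A}$ gives an upper bound, and so $\Psi(\tau)^{-1+o(1)}\le N(\tau)\le\Psi(\tau)^{-O(1)}$.
\end{remark}

At a bounded distance past the endpoint, almost no characters remain.

\begin{theorem}\label{beyond}
For $0<\epsilon<1$ there is $D_\epsilon$ such that, for all but $O_\epsilon(Q^{1-\epsilon/2})$ primes $q\le Q$, at most $q^\epsilon$ non-principal characters modulo $q$ satisfy
\[
\arg L(1,\chi)>C_2+\log(\log_2q+\log_3q+D_\epsilon).
\]
\end{theorem}

\begin{remark}
By \eqref{count} and Theorem \ref{beyond}, for almost all primes Lamzouri's conjecture on the maximum holds once $q^{o(1)}$ characters are discarded. We do not prove the conjecture itself, and we do not reach \eqref{end}. The range of $\xi$ left without an asymptotic formula has bounded length for almost all primes, and length $\log_3q+O(1)$ for an individual prime.
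\end{remark}

We prove everything in an arbitrary fixed direction $\vartheta$, with $\arg L(1,\chi)$ replaced by
\[
V(\chi)=\Re\big(e^{-i\vartheta}\log L(1,\chi)\big),
\]
and similarly for $X$. Only $C_2$ changes; see \eqref{C2}. The argument is the case $\vartheta=\pi/2$. For $\vartheta=0$ and $\vartheta=\pi$, the event $V>\tau$ reads $|L|>e^\gamma\xi$ and $|L|<\zeta(2)/(e^\gamma\xi)$ respectively. So Corollary \ref{all} saves a factor $\log_2q/\xi$ over \cite{DWZ}. Likewise \eqref{count} proves, for large $\delta$ and almost all $q$, the conjectural count of large values recorded in \cite[\S1]{AMMP}.

Theorem \ref{main} rests on an estimate for complex moments. Let $M(z)=\E e^{zV(X)}$.

\begin{theorem}\label{moments}
There are constants $c_0,C>0$ such that the following holds for all large $Y$ and all primes $q$, apart from at most $\exp(CY/\log Y)$ primes, none exceeding $e^{CY}$. There is a set $\mathcal G$ of non-principal characters modulo $q$, omitting $O(qe^{-Y/(3\log Y)})$ characters, on which $V(\chi)\ll\log Y$ and for which
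\[
\frac1{q-1}\sum_{\chi\in\mathcal G}e^{zV(\chi)}=M(z)+O\big(Y^{-2}M(\Re z)\big)\qquad(\Re z\ge0,\ |z|\le c_0Y).
\]
\end{theorem}

We approximate $e^{zV}$ by trigonometric polynomials in the $\chi(p)$ whose frequencies lie in one set of $\exp(O(Y/\log Y))$ rationals $m/n$. Their averages are exact unless $q$ divides some $m-n$. When $q>e^{CY}$, a further argument shows that such divisibilities do no harm.

Several ingredients are borrowed. Counting prime divisors of $m-n$, and limiting the frequencies in each block of primes, come from \cite{GS}. Truncating exponentials block by block follows \cite{Ha,RS}. Moments off an exceptional set are used in \cite{LLR}, and Proposition 2.1 of \cite{DW} is a quadratic analogue of Theorem \ref{moments}. Esseen's inequality is applied to tilted distributions in \cite{Mi}.

\section{Short approximations to $\log L(1,\chi)$}

Write $X(p)=e^{i\theta_p}$, and identify a character with the point $\theta_p=\arg\chi(p)$. We use $\E$ for the expectation in the model, and $\E_q$ for the average over all $q-1$ characters. Put
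\[
a_p(\theta)=\sum_{n\ge1}\frac{\cos(n\theta-\vartheta)}{np^n},\qquad\text{so that}\qquad V(X)=\sum_pa_p(\theta_p).
\]
Let $\tilde a_p$ be the sum of the terms with $n\le3$. Both $a_p$ and $\tilde a_p$ have mean zero and are bounded by $2/p$. Let $m_p=\max a_p=1/p+O(1/p^2)$. In the direction $\vartheta$ we define
\begin{equation}\label{C2}
C_2=\lim_{x\to\infty}\Big(\sum_{p\le x}m_p-\log_2x\Big).
\end{equation}
For $\vartheta=\pi/2$ this is the earlier constant, by \cite[Lemma 3.5]{La}.

\begin{lemma}\label{euler}
Fix $0<\alpha\le1/4$ and $\kappa\ge1$, and let $\log q\le w\le(\log q)^\kappa$. For all but $O(q^{3\alpha})$ characters modulo $q$,
\[
V(\chi)=\sum_{p\le w}a_p(\theta_p)+O(w^{-\alpha}\log^2q).
\]
\end{lemma}

\begin{proof}
Suppose that $\chi\ne\chi_0$ and that $L(s,\chi)\ne0$ for $\Re s>1-\alpha$, $|\Im s|\le w+3$. Then \cite[Lemma 8.2]{GS1} gives
\[
\log L(1,\chi)=\sum_{2\le n\le w}\frac{\Lambda(n)\chi(n)}{n\log n}+O(w^{-\alpha}\log q\log^2w).
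\]
Completing the Euler factors costs $O(w^{-1/2})$. By \cite[Theorem 12.1]{Mo}, the $L$-functions modulo $q$ have together $\ll(qw)^{3\alpha/(1+\alpha)}(\log q)^{14}\ll q^{3\alpha}$ zeros in this region.
\end{proof}

From now on $Y$ is large, and
\[
E=\frac Y{\log Y},\qquad y=Y^8,\qquad V_Y=\sum_{p\le Y}a_p(\theta_p)+\sum_{Y<p\le y}\tilde a_p(\theta_p).
\]

\begin{lemma}\label{short}
Fix $D\ge1$. If $\log q\ge100DE$, then $V(\chi)=V_Y(\chi)+O(Y^{-3})$ for all but $O(qe^{-DE})$ characters. Moreover, for $|z|\le Y$,
\begin{equation}\label{modelshort}
\E e^{zV_Y}=M(z)+O(Y^{-2}M(\Re z)).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{euler} with $\alpha=1/4$ and $w=(\log q)^{40}\ge Y^{20}$. Apart from $O(q^{3/4})$ characters,
\[
|V(\chi)-V_Y(\chi)|\le|S(\chi)|+O(Y^{-3}),\qquad S(\chi)=\sum_{y<p\le w}\frac{\chi(p)}p.
\]
Let $m=\lceil DE/\log Y\rceil$. Since $\log q/\log_2q\ge100DE/\log Y$, we have $w^m<q$. Orthogonality gives
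\[
\E_q|S|^{2m}\le m!\Big(\sum_{p>y}p^{-2}\Big)^m\le Y^{-7m}.
\]
So $|S|>Y^{-3}$ for a proportion at most $Y^{-m}\le e^{-DE}$ of the characters.

For \eqref{modelshort}, note that $\sum_{p\le y}a_p=V_Y+O(Y^{-3})$ and $\prod_{p>y}\E e^{za_p}=1+O(|z|^2/y)$.
\end{proof}

\section{Estimates for the random Euler product}

Let $M_p(z)=\E e^{za_p(\theta_p)}$, so that $M=\prod_pM_p$. For real $s$ put $K(s)=\log M(s)$.

\begin{lemma}\label{local}
{\rm(i)} For $\sigma\ge0$ we have $1\le M_p(\sigma)\asymp e^{\sigma m_p}(1+\sigma/p)^{-1/2}$.

{\rm(ii)} There is $0<c_1\le1/4$ such that, if $z=\sigma+it$ and $|z|\le c_1p$, then for all $n\in\mathbb Z$,
\[
\big|\E e^{za_p(\theta_p)-in\theta_p}\big|\le M_p(\sigma)e^{-t^2/(8p^2)}.
\]
\end{lemma}

\begin{proof}
Jensen's inequality gives $M_p(\sigma)\ge1$ for all real $\sigma$. Summing a geometric series, we find
\[
a_p'(\theta)=-\frac{\sin(\theta-\vartheta)+p^{-1}\sin\vartheta}{p\,|1-e^{i\theta}/p|^2}.
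\]
As $|p^{-1}\sin\vartheta|\le1/2$, the numerator has exactly two zeros on the circle, at least $2\pi/3$ apart. Its size is comparable to the distance to the nearer zero. Hence, if $a_p(\theta^*)=m_p$, then $m_p-a_p(\theta)\asymp|\theta-\theta^*|^2/p$ for $|\theta-\theta^*|\le\pi$. This gives (i).

For $n\ne0$ the left side in (ii) is $O(|z|/p)$, which suffices when $c_1$ is small. For $n=0$, in the disc $|z|\le c_1p$ we have
\[
(\log M_p)''(z)=\E a_p^2+O(|z|/p^3),\qquad \E a_p^2\ge\frac1{2p^2}.
\]
So $\Re(\log M_p)''\ge1/(4p^2)$ there. Since $(\log M_p)'(\sigma)$ is real, Taylor's formula at $\sigma$ gives the claim.
\end{proof}

The next lemma carries \cite[Proposition 3.4]{La} one term further, by the same argument.

\begin{lemma}\label{cumulant}
For large $s$,
\[
K(s)=s\Big(\log_2s+C_2+\frac{C_1}{\log s}+\frac{C_3}{\log^2s}+O\Big(\frac1{\log^3s}\Big)\Big).
\]
\end{lemma}

\begin{proof}
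For $p\le\sqrt s$, Lemma \ref{local} gives $\log M_p(s)=sm_p+O(\log s)$. For $p>\sqrt s$ we have $\log M_p(s)=\log I_0(s/p)+O(s/p^2)$. Also $h(t)\ll t^2$ for $t<1$, and $h(t)\ll\log2t$ for $t\ge1$. Therefore
\[
K(s)=s\sum_{p\le s}m_p+\sum_{\sqrt s<p\le s^{3/2}}h(s/p)+O(\sqrt s).
\]
By the prime number theorem, the first sum is $\log_2s+C_2+O(\log^{-3}s)$. The function $h$ has one jump and otherwise a bounded derivative, so the second sum is
\[
s\int_{s^{-1/2}}^{s^{1/2}}\frac{h(t)\,dt}{t^2(\log s-\log t)}+O\Big(\frac s{\log^3s}\Big).
\]
Expanding in powers of $\log t/\log s$ completes the proof.
\end{proof}

For $s\ge0$, let $\nu_s$ be the law of $V(X)$ under the weight $e^{sV(X)}/M(s)$. It has mean $K'(s)$ and variance $K''(s)$.

\begin{proposition}\label{saddle}
{\rm(i)} The law $\nu_s$ has a density $f_s$, and
\[
K''(s)\asymp\frac1{(s+2)\log(s+2)},\qquad \sup f_s\ll K''(s)^{-1/2}.
\]
{\rm(ii)} For large $\tau$, the solution of $K'(s)=\tau$ satisfies $s\asymp e^\xi$, and as $\tau\to\infty$,
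\[
\Psi(\tau)\sim\frac{M(s)e^{-s\tau}}{s\sqrt{2\pi K''(s)}}.
\]
\end{proposition}

\begin{proof}
Put $w=2+|s+it|$. We use Lemma \ref{local}(ii) for $p\ge w/c_1$ and the trivial bound for the other primes. This gives, for some $c>0$,
\begin{equation}\label{decay}
\frac{|M(s+it)|}{M(s)}\le\exp\Big(-\frac{ct^2}{w\log w}\Big).
\end{equation}
Fourier inversion yields $\sup f_s\ll\sqrt{(s+2)\log(s+2)}$. Letting $t\to0$ in \eqref{decay} yields the lower bound for $K''$.

The $a_p$ remain independent under the weight. By Lemma \ref{local}(i), the weighted mean of $e^{s(m_p-a_p)/2}$ is $e^{sm_p/2}M_p(s/2)/M_p(s)\ll1$. Since also $|a_p|\le2/p$, the $k$th absolute central moment of $a_p$ is $O((s+p)^{-k})$ for $k=2,3$. Summing over $p$ with $k=2$ completes the proof of (i).

By convexity, $K'(s)$ lies between $2(K(s)-K(s/2))/s$ and $(K(2s)-K(s))/s$. Lemma \ref{cumulant} then gives $K'(s)=\log_2s+C_2+O(1/\log s)$, so $\xi=\log s+O(1)$.

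Let $\beta^2=K''(s)$. The third absolute central moments sum to $O(1/(s^2\log s))=o(\beta^3)$. By Lyapunov's theorem, the characteristic function of $(V-\tau)/\beta$ under the weight tends to $e^{-u^2/2}$. By \eqref{decay} it is $O(e^{-c'\sqrt{|u|}})$, uniformly in large $s$. Dominated convergence gives, uniformly in $x$,
\[
f_s(\tau+x)=\frac{e^{-x^2/(2\beta^2)}+o(1)}{\beta\sqrt{2\pi}}.
\]
Insert this in $\Psi(\tau)=M(s)e^{-s\tau}\int_0^\infty e^{-sx}f_s(\tau+x)\,dx$. Since $s\beta\to\infty$, we obtain (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
By Proposition \ref{saddle},
\[
-\log\Psi(\tau)=\max_{s>0}\,(s\tau-K(s))+O(\xi),
\]
and the maximum is attained at $s=e^{\xi-u}$ with $u$ bounded. For bounded $u$, Lemma \ref{cumulant} gives
\[
s\tau-K(s)=\frac{e^{\xi-u}}{\xi}\Big(u-C_1+\frac{u^2/2-C_1u-C_3}{\xi}+O(\xi^{-2})\Big).
\]
The function $e^{-u}(u-C_1)$ has a unique maximum, at $u=1+C_1$, and this maximum is non-degenerate. So we may substitute $u=1+C_1$ with relative error $O(\xi^{-2})$, which gives the formula for $\Psi$. The formula for $\Psi_q$ will follow from Theorem \ref{main}, which gives $\log\Psi_q=\log\Psi+O(1)$.
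\end{proof}

\section{Complex moments outside an exceptional set}

In this section $z=\sigma+it$, with $\sigma\ge0$ and $|z|\le c_0Y$, where $c_0=c_1/3$. We work with trigonometric polynomials
\[
P=\sum_v\widehat P(v)\exp\Big(i\sum_{p\le y}v_p\theta_p\Big),
\]
where $v=(v_p)_{p\le y}$ runs over integer vectors. Put $\|v\|=\sum|v_p|$ and $H(v)=\sum|v_p|\log p$. The \emph{height} of $P$ is the largest $H(v)$ among its frequencies. For a prime $q>y$, let $\Lambda_q$ be the lattice of $v$ with $\prod p^{v_p}\equiv1\pmod q$. Then
\begin{equation}\label{orth}
\E P=\widehat P(0),\qquad \E_qP=\sum_{v\in\Lambda_q}\widehat P(v).
\end{equation}
If $0\ne v\in\Lambda_q$ and $\prod p^{v_p}=m/n$ in lowest terms, then $q$ divides $m-n$, and $0<|m-n|<e^{H(v)}$. Hence
\begin{equation}\label{div}
\sum_{q:\,v\in\Lambda_q}\log q<H(v)\qquad(v\ne0).
\end{equation}
We count frequencies by Rankin's trick: for any $\mu>0$,
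\begin{equation}\label{rankin}
\#\{v\in\mathbb Z^r:\|v\|\le k\}\le e^{\mu k}\coth(\mu/2)^r.
\end{equation}

We divide the primes up to $y$ into $O(\log Y)$ blocks. The \emph{small} blocks are
\[
\mathcal S_j=\{p:Y_j/e<p\le Y_j\},\qquad Y_j=e^{-j}Y\ge2,\quad j=0,1,2,\dots.
\]
The \emph{large} blocks are
\[
\mathcal L_\lambda=\{p\le y:Ye^{\lambda-1}<p\le Ye^{2\lambda-1}\},\qquad\lambda=1,2,4,\dots,\quad\lambda\le8\log Y.
\]
Chebyshev's bounds and the inequality $\log Y\le(1+2j)\log Y_j$ give
\begin{equation}\label{cheb}
|\mathcal S_j|\ll\frac{Y_j}{\log Y_j}\ll(j+1)e^{-j}E,\qquad
|\mathcal L_\lambda|\ll Ee^{2\lambda},\qquad
Y^2\sum_{p\in\mathcal L_\lambda}\frac1{p^2}\ll Ee^{-\lambda}.
\end{equation}

For a block $b$, let $U_b$ be the part of $V_Y$ coming from the primes in $b$. Put $F_b(z)=e^{zU_b}$ and $M_b=\E F_b(\sigma)\ge1$. By \eqref{modelshort},
\[
\mathcal M:=\prod_bM_b\asymp M(\sigma).
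\]
For $b=\mathcal L_\lambda$, Hoeffding's inequality and \eqref{cheb} give a constant $C'$ such that, for real $u$ and integers $m\ge1$,
\begin{equation}\label{hoeff}
\E e^{uYU_b}\le\exp(C'u^2Ee^{-\lambda}),\qquad\E(YU_b)^{2m}\le(C'mEe^{-\lambda})^m.
\end{equation}

Let $B$ be a large constant, and let $n_\lambda$ be the least even integer $\ge BE/\lambda^2$. Call a point $(\theta_p)$ \emph{good} for $b=\mathcal L_\lambda$ if $|YU_b|\le n_\lambda$. Every point is good for a small block. Let $G_b(z)$ equal $F_b(z)$ at the points good for $b$, and $0$ elsewhere. Thus $|G_b(z)|=G_b(\sigma)$.

\begin{lemma}\label{blocks}
If $B$ is large enough, then for each block $b$ there are trigonometric polynomials $P_b(z)$ and $W_b$ in the variables $\theta_p$, $p\in b$, such that everywhere $|G_b(z)-P_b(z)|\le W_b$, and
\[
\E W_b\le Y^{-5}M_b,\qquad\E P_b(z)=\E F_b(z)+O(Y^{-5}M_b).
\]
Here $P_b(\sigma)$ is real, and $W_b$ does not depend on $t$. Moreover:

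{\rm(i)} For $b=\mathcal S_j$, $W_b$ is constant, and $P_b(z)$ is the part of the Fourier series of $F_b(z)$ with
\[
\|v\|\le k_j:=B\,\frac{|t|+Ye^{-j/4}}{\log Y_j}.
\]

{\rm(ii)} For $b=\mathcal L_\lambda$, all frequencies of $P_b(z)$ and $W_b$ satisfy $\|v\|\le3n_\lambda$.
\end{lemma}

\begin{proof}
(i) The function $a_p$ is holomorphic in $|\Im\theta|\le1/2$, where $a_p',a_p''\ll1/p$. Put $\eta=e^{-j/4}/2$. For real $\theta$, both $a_p(\theta)$ and $a_p'(\theta)$ are real, so
\[
\Re\big(za_p(\theta\pm i\eta)\big)\le\sigma m_p+O\Big(\frac{|t|\eta+Y\eta^2}{p}\Big).
\]
For $p\in\mathcal S_j$, Lemma \ref{local}(i) gives $e^{\sigma m_p}\ll e^{j/2}M_p(\sigma)$. Shifting the contour, we see that the $n$th Fourier coefficient of $e^{za_p}$ is
\[
\ll e^{j/2}M_p(\sigma)\exp\Big(-\eta|n|+O\Big(\frac{|t|\eta+Y\eta^2}{p}\Big)\Big).
\]
We multiply by $e^{\eta|n|/2}$, sum over $n$, and take the product over $p\in\mathcal S_j$. Since $\sum_{p\in\mathcal S_j}1/p\ll1/\log Y_j$, this gives
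\[
\sum_{\|v\|>k_j}|\widehat{F_b(z)}(v)|\le M_b\exp\Big(-\frac{\eta k_j}2+O\Big(\frac{|t|\eta+Y\eta^2}{\log Y_j}+(j+1)|\mathcal S_j|\Big)\Big).
\]
Now $(j+1)|\mathcal S_j|\ll Y\eta^2/\log Y_j$. So for large $B$ the exponent is at most $-Ye^{-j/2}/\log Y_j\le-\sqrt Y/\log Y$. We may take $W_b=Y^{-5}M_b$.

(ii) Write $n=n_\lambda$ and $u=|YU_b|/n$, and set
\[
P_b(z)=\sum_{k<n}\frac{(zU_b)^k}{k!},\qquad W_b=\Big(\frac{2YU_b}{n}\Big)^n=(2u)^n.
\]
If $u\le1$, then $|F_b(z)-P_b(z)|\le2|zU_b|^n/n!\le2(ec_0u)^n\le W_b$. If $u>1$, then $|P_b(z)|\le u^ne^{c_0n}\le W_b$. By \eqref{hoeff}, for large $B$,
\[
\E W_b\le(2C'Ee^{-\lambda}/n)^{n/2}\le e^{-n}.
\]
In particular $u>1$ has probability at most $e^{-n}$. By Cauchy--Schwarz and \eqref{hoeff},
\[
\E|F_b(z)-G_b(z)|\le\exp\big(O(Ee^{-\lambda})-n/2\big)\le e^{-n/4},
\]
again for large $B$. Since $n\gg E/\log^2Y$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moments}]
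Put $G(z)=\prod_bG_b(z)$ and $P(z)=\prod_bP_b(z)$. The polynomial $N_b=P_b(\sigma)+W_b$ satisfies $N_b\ge G_b(\sigma)=|G_b(z)|$. Expanding the products, we obtain at every point
\begin{equation}\label{sandwich}
|G(z)-P(z)|\le R:=\prod_b(N_b+W_b)-\prod_bN_b.
\end{equation}
The blocks are independent in the model. So Lemma \ref{blocks} and \eqref{modelshort} give
\begin{equation}\label{means}
\E R\ll Y^{-4}\mathcal M,\qquad\E P(z)=M(z)+O(Y^{-2}\mathcal M).
\end{equation}
For $b=\mathcal L_\lambda$, let $T_\lambda=(YU_b/n_\lambda)^{2m}$ with $m=\lceil E/\lambda\rceil$. This is non-negative, and it exceeds $1$ at the points that are not good for $b$. By \eqref{hoeff}, for large $B$,
\begin{equation}\label{T}
\E T_\lambda\le(2C'\lambda^3e^{-\lambda}/B^2)^m\le e^{-E/2}.
\end{equation}
We now fix $B$. We claim that for all primes $q$ outside a set of the required kind,
\begin{equation}\label{transfer}
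\E_qR=\E R,\qquad\E_qT_\lambda=\E T_\lambda,\qquad\E_qP(z)=\E P(z)+O(Y^{-4}\mathcal M),
\end{equation}
simultaneously for all $\lambda$ and $z$.

\smallskip\noindent\emph{Step 1: the number of exceptional primes.}
For $b=\mathcal S_j$ we have $k_j\le2BY/\log Y_j$, whatever the value of $z$. By \eqref{cheb} and \eqref{rankin} with $\mu=e^{-j}$, the frequencies of $P_b(z)$ lie in a fixed set of size
\begin{equation}\label{smallcount}
\exp\big(O((j+1)^2e^{-j}E)\big).
\end{equation}
For $b=\mathcal L_\lambda$, the choice $\mu=3\lambda$ shows that $\exp(O(\lambda k+Ee^{-\lambda}))$ vectors supported on $b$ have $\|v\|\le k$. This is $\exp(O(E/\lambda))$ for $P_b(z)$ and $W_b$, and $\exp(O(E))$ for $T_\lambda$.

Multiplying over the blocks, we find that all frequencies of $P(z)$, $R$ and the $T_\lambda$ lie in a set $\mathcal V$ of size $e^{O(E)}$ which depends only on $Y$. On this set $H(v)\ll Y\log Y$. By \eqref{div}, only $e^{O(E)}$ primes $q$ have a non-zero vector of $\mathcal V$ in $\Lambda_q$. For every other prime $q>y$, \eqref{transfer} follows from \eqref{orth}, with no error term.

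\smallskip\noindent\emph{Step 2: the size of the exceptional primes.}
We show that \eqref{transfer} also holds whenever $q>e^{CY}$, for a large constant $C$. By Lemma \ref{blocks}, the factor from $\mathcal S_j$ has height at most $B(|t|+Ye^{-j/4})$, and the factor from $\mathcal L_\lambda$ has height $O(Y/\lambda^2)$. The polynomial $R$ involves only $t=0$. So $R$ has height $O(Y)$, as does each $T_\lambda$, and as does $P(z)$ when $|t|\le Y/\log Y$. By \eqref{orth} and \eqref{div}, these polynomials have the same mean under $\E_q$ and $\E$.

Suppose now that $\delta=|t|/Y>1/\log Y$. Let $J=\lceil3\log(1/\delta)\rceil+J_0$, with $J_0$ a large constant. Write $P(z)=P'P''$, where $P'$ is the product over the blocks $\mathcal S_j$ with $j>J$. The height of $P''$ is $\ll Y+|t|J\ll Y$. If $C$ is large in terms of $J_0$, then distinct frequencies of $P''$ are incongruent modulo $\Lambda_q$. Thus each frequency of $P'$ occurs at most once in the sum \eqref{orth}, and
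\begin{equation}\label{l1}
|\E_qP(z)|\le\Big(\sum_v|\widehat{P'}(v)|\Big)\max_v|\widehat{P''}(v)|.
\end{equation}
The same bound holds for $|\E P(z)|$.

Every coefficient of $P_b(z)$ has modulus at most $\E|P_b(z)|\le(1+Y^{-5})M_b$. For $b=\mathcal S_0$, Lemma \ref{local}(ii) improves this to $M_b\exp(-c\delta^2E)$, with some $c>0$. By \eqref{smallcount}, the logarithm of the number of frequencies of $P'$ is
\[
\ll Ee^{-2J/3}\le e^{-2J_0/3}\delta^2E.
\]
So if $J_0$ is large, the right side of \eqref{l1} is $\ll\mathcal M\exp(-c\delta^2E/2)\ll Y^{-4}\mathcal M$. This proves the claim.

\smallskip\noindent\emph{Step 3: return to $L(1,\chi)$.}
Let $q$ satisfy \eqref{transfer}. By \eqref{sandwich} and \eqref{means},
\begin{equation}\label{G}
\E_qG(z)=M(z)+O(Y^{-2}\mathcal M).
\end{equation}
By Lemma \ref{local}(i) and \eqref{cheb}, there is a constant $D\ge1$ such that everywhere
\[
|G(z)|\le\exp\Big(\sigma\sum_{p\le Y}m_p+\sum_\lambda n_\lambda\Big)\le e^{(D-1)E}\mathcal M.
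\]
We add the primes $q<e^{100DE}$ to the exceptional set, and enlarge $C$ if necessary.

Let $\mathcal G$ consist of the non-principal characters that satisfy the conclusion of Lemma \ref{short} and are good for every block. By \eqref{T} and \eqref{transfer}, it omits $O(qe^{-E/3})$ characters. An omitted character either has $G(z)=0$ or is one of $O(qe^{-DE})$ characters. So the omitted characters contribute $O(e^{-E}\mathcal M)$ to \eqref{G}.

On $\mathcal G$ we have $V(\chi)\ll\log Y$ and $e^{zV(\chi)}=G(z)+O(Y^{-2}G(\sigma))$. The theorem follows from \eqref{G}, applied at $z$ and at $\sigma$.
\end{proof}

\section{From moments to the distribution function}

\begin{proof}[Proof of Theorem \ref{main}]
The range is empty unless $\log Y>A$, so we may assume that $Y$ is large. It suffices to use the exceptional set of Theorem \ref{moments}, because replacing $Y$ by $Y/(2C)$ changes only $A$ and the implied constant.

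Fix a large $\tau_0$. If $\tau>\tau_0$, let $s$ solve $K'(s)=\tau$; otherwise let $s=0$. By Proposition \ref{saddle}, in both cases
\begin{equation}\label{size}
s+1\asymp e^\xi,\qquad M(s)e^{-s\tau}\sup f_s\ll e^\xi\Psi(\tau).
\end{equation}
If $A$ is large, then $s\le T:=c_0Y/2$. Also $\Psi(\tau)\ge e^{-E/6}$, by the formula for $\Psi$ in Theorem \ref{model}.

Let $Z=(q-1)^{-1}\sum_{\chi\in\mathcal G}e^{sV(\chi)}$. Let $\mu$ be the probability measure that puts mass $e^{sV(\chi)}/((q-1)Z)$ at $V(\chi)$ for each $\chi\in\mathcal G$. By Theorem \ref{moments}, $Z=M(s)(1+O(Y^{-2}))$, and the characteristic functions of $\mu$ and $\nu_s$ differ by $O(Y^{-2})$ for $|t|\le T$. They also differ by $O(|t|\log Y)$, since both measures have first absolute moment $O(\log Y)$. Esseen's inequality \cite[XVI.3]{Fe} gives
\[
\Delta:=\sup_x|(\mu-\nu_s)((-\infty,x])|
\ll\frac{\sup f_s}{T}+\int_{-T}^T\frac{|\widehat\mu(t)-\widehat\nu_s(t)|}{|t|}dt
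\ll\frac{\sup f_s}{Y}+\frac{\log Y}{Y^2}.
\]
The last term is negligible, as $\sup f_s\gg K''(s)^{-1/2}\gg1$ by Chebyshev's inequality.

Let $g(x)=e^{-sx}$ for $x>\tau$, and $g(x)=0$ otherwise. Then
\[
\Psi_q(\tau)=Z\int g\,d\mu+O(e^{-E/3}),\qquad\Psi(\tau)=M(s)\int g\,d\nu_s.
\]
The total variation of $g$ is at most $2e^{-s\tau}$, so the two integrals differ by at most $2e^{-s\tau}\Delta$. Using \eqref{size}, we conclude that
\[
\Psi_q(\tau)-\Psi(\tau)\ll\frac{M(s)e^{-s\tau}\sup f_s}{Y}+\frac{\Psi(\tau)}{Y^2}+e^{-E/3}\ll\frac{e^\xi}{Y}\Psi(\tau).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{beyond}]
It suffices to show that $O(Q^{1+\epsilon/2})$ characters with prime modulus $Q<q\le2Q$ satisfy the stated inequality. Markov's inequality and a dyadic decomposition then give the theorem. Implied constants may now depend on $\epsilon$.

Put $\ell=\log Q$, $\alpha=\epsilon/6$ and $w=\ell^{3/\alpha}$. By Lemma \ref{euler}, after discarding $O(Q^{1+\epsilon/2})$ characters we have
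\[
V(\chi)=\sum_{p\le w}a_p(\theta_p)+O(1/\ell).
\]
Let $x_k=e^k\ell\log\ell$. For $k\ge1$ with $x_k<w$, put
\[
S_k(\chi)=\sum_{x_k<p\le\min(x_{k+1},w)}\frac{\chi(p)}p,\qquad m=\lceil\ell/k\rceil\le2\ell/k.
\]
There is an absolute constant $C''$ for which the trigonometric polynomial $|S_k|^{2m}$ has the following two properties. Its coefficients are non-negative, with sum at most $(C''/\log\ell)^{2m}$. Its constant term is at most
\[
m!\Big(\sum_{p>x_k}p^{-2}\Big)^m\le e^{-km}\Big(\frac{C''}{\log\ell}\Big)^{2m}\le\frac1Q\Big(\frac{C''}{\log\ell}\Big)^{2m}.
\]
Its height is $O(\ell\log\ell)$. By \eqref{div}, each non-zero frequency lies in $\Lambda_q$ for only $O(\log\ell)$ primes $q>Q$. Hence \eqref{orth} gives
\[
\sum_{Q<q\le2Q}\ \sum_{\chi\bmod q}|S_k(\chi)|^{2m}\ll Q\log\ell\,\Big(\frac{C''}{\log\ell}\Big)^{2m}.
\]
So $|S_k(\chi)|>1/(k^2\log\ell)$ for $\ll Q(\log\ell)(C''k^2)^{4\ell/k}$ characters. This is $O(Q^{1+\epsilon/3})$ once $k\ge k_0(\epsilon)$.

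We discard these characters for each of the $O(\log\ell)$ values $k\ge k_0$. Every remaining character satisfies
\[
V(\chi)\le\sum_{p\le x_{k_0}}m_p+O\Big(\frac1{\log\ell}\Big)=\log_2x_{k_0}+C_2+O\Big(\frac1{\log\ell}\Big).
\]
Therefore $e^{V(\chi)-C_2}\le\log x_{k_0}+O(1)=\log_2q+\log_3q+O(1)$, as required.
\end{proof}

\end{document}
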